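# The singular locus of a positroid variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluegemann, and Billey and Weaver, gave criteria for a positroid variety to be smooth at a torus-fixed point. We treat all points. We compute every tangent space, list the irreducible components of the singular locus, and identify the singularity along each component. We also compute all local divisor class groups and determine the Gorenstein and factorial loci.

## 1. Introduction

### 1.1 Previous results

The main theorem of Fluegemann [F1] decides, from an affine pipe dream, whether a positroid variety $\Pi_f\subseteq Gr(k,n)$ is smooth at a given torus-fixed point. Billey and Weaver [BWe] computed the tangent spaces at these points and classified the positroid varieties that are smooth everywhere.

These tests do not locate the singular locus, since a generically smooth stratum can have only singular fixed points in its closure (see the example in §1.4). The singular locus is known for Grassmannian Schubert varieties [LW], for Richardson varieties [BC, KWY], and for the subclass of rank varieties [BC]. For general $\Pi_f$, the August 2026 revision of Fluegemann's thesis [F2, §1.1] leaves the problem open. It records only that the singular locus is a union of positroid varieties.

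For Schubert varieties in the finite flag variety of type A, the corresponding problems are solved. Tangent spaces were found in [LS], singular loci in [BWa, C, KLR, M1], and generic singularities in [C, M2]. Woo and Yong [WY1] conjectured a description of the non-Gorenstein locus. Dou [D] recently proved it, showing that local divisor classes are detected at the generic points of the singular locus.

We prove the analogues of all these results for arbitrary positroid varieties.

### 1.2 Notation

We work over $\mathbb C$, with $0<k<n$. Represent $x\in Gr(k,n)$ by a matrix with columns $x_1,\dots,x_n$, and put $x_{a+n}=x_a$. Define
$$f_x(a)=\min\{b\ge a: x_a\in\operatorname{span}(x_{a+1},\dots,x_b)\}.$$
This is a bijection of $\mathbb Z$ with $f_x(a+n)=f_x(a)+n$. It is *bounded*, meaning $a\le f_x(a)\le a+n$. The letters $f,g$ always denote permutations arising in this way. The positroid variety $\Pi_f$ is the closure of $\Pi_f^\circ=\{x:f_x=f\}$.

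The *dots* of $f$ are the points $p=(a,f(a))$ of the plane. We write $\operatorname{pos}p=a$ and $\operatorname{ht}p=f(a)$. *Translation* means translation by a multiple of $(n,n)$. An *inversion* is a pair $a<b$ with $f(a)>f(b)$, and $\ell(f)$ counts inversions up to translation. Every inversion of a bounded bijection $h$ satisfies
$$a<b\le h(b)<h(a)\le a+n. \tag{1}$$

The *cell* $(i,j)$ is the open unit square $(i-1,i)\times(j,j+1)$. It lies in *column* $i$. For two dots $p,q$, let $R(p,q)$ be the set of cells in the rectangle with opposite corners $p,q$. A dot is *inside* a set of cells if all four cells around it belong to the set.

Let
$$\rho_f(i,j)=\#\{a\ge i: f(a)\le j\}$$
be the number of dots southeast of the cell $(i,j)$. For $x\in\Pi_f^\circ$ and $j\ge i-1$, the definition of $f_x$ gives
$$\operatorname{rank}(x_i,\dots,x_j)=r_f(i,j):=j-i+1-\rho_f(i,j).$$
Write $f\le g$ if $\rho_f\le\rho_g$. This is equivalent to $\Pi_g\subseteq\Pi_f$. In that case put
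$$D(f,g)=\{(i,j):\rho_f(i,j)<\rho_g(i,j)\}.$$
For $x\in \Pi_g^\circ$, this is the set of intervals on which $x$ has smaller rank than a general point of $\Pi_f$. It lies in the *band* $\{(i,j): i\le j\le i+n-2\}$.

### 1.3 Configurations

Consider a set $K$ of dots of $f$ arranged in one of the following ways. Here $\mathbf B=B_1\cdots B_s$, $\mathbf C=C_1\cdots C_t$ and $\mathbf M=M_1\cdots M_s$.

| Type | Left to right | Bottom to top | New heights | Cone $Y_K$ |
|---|---|---|---|---|
| I, $s,t\ge1$ | $A\,\mathbf B\,\mathbf C\,Z$ | $A\,\mathbf C\,\mathbf B\,Z$ | $\mathbf B\,Z\,A\,\mathbf C$ | $(s+1)\times(t+1)$ matrices of rank $\le1$ |
| II, $s,t\ge0$ | $W\,\mathbf B\,S\,N\,\mathbf C\,E$ | $S\,\mathbf C\,W\,E\,\mathbf B\,N$ | $\mathbf B\,N\,W\,E\,S\,\mathbf C$ | $2\times(s+t+2)$ matrices of rank $\le 1$ |
| III, $s\ge1$ | $W\,S\,\mathbf M\,N\,E$ | $S\,W\,\mathbf M\,E\,N$ | $N\,W\,\mathbf M\,E\,S$ | nondegenerate quadric cone of dimension $2s+3$ |

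Let $f^K$ be the non-periodic bijection obtained by giving the positions of $K$, from left to right, the heights of the dots listed under "New heights". The smallest cases are $1324\to3412$, $2143\to4231$ and $21354\to52341$.

Define a region $\Omega_K$ as follows. Start with $R(A,Z)$ in type I, and with $R(W,N)\cup R(S,E)$ in types II and III. Then remove all cells northwest of some $B_i$ or southeast of some $C_j$. Comparing column by column gives
$$\rho_{f^K}=\rho_f+1_{\Omega_K}.$$
We call $K$ a *configuration* if no dot outside $K$ is inside $\Omega_K$. These are the patterns of the finite theory [M2], reflected to suit our conventions.

A configuration is *admissible* if $f^K$ is bounded. Equivalently, $\Omega_K$ lies in the band. Indeed, a bijection is bounded exactly when it has no dot southeast of a cell below the band and no dot northwest of a cell above it. Passing from $f$ to $f^K$ raises both of these counts by $1_{\Omega_K}$.

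In each list of new heights, the first entry exceeds the last, and the largest precedes the smallest. So by (1), the positions of an admissible $K$ lie among $n$ consecutive integers, and so do its heights. We may therefore rearrange all translates of $K$ at once. This gives a bounded affine permutation $f_K$. The translates of $\Omega_K$ are disjoint, so for $g\ge f$,
$$f_K\le g\iff \Omega_K\subseteq D(f,g). \tag{2}$$

### 1.4 New results

**Theorem 1.** *The map $K\mapsto\Pi_{f_K}$ is a bijection from the admissible configurations of $f$, up to translation, to the irreducible components of $\operatorname{Sing}\Pi_f$. In particular, $\Pi_f$ is singular at a point $x$ if and only if some admissible configuration $K$ satisfies*
$$\operatorname{rank}(x_i,\dots,x_j)<r_f(i,j)\quad\text{for all }(i,j)\in\Omega_K.$$
*At every point of $\Pi^\circ_{f_K}$, the variety $\Pi_f$ is Zariski-locally isomorphic to $Y_K$ at its vertex, after both are multiplied by suitable affine spaces.*

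For $f\le g$, let $\nu(f,g)$ be the number of inversions of $g$, up to translation, whose two dots span a rectangle contained in $D(f,g)$.

**Theorem 2.** *For every $x\in\Pi_g^\circ\subseteq\Pi_f$,*
$$\dim T_x\Pi_f=\dim\Pi_g+\nu(f,g).$$
*Thus $\nu(f,g)\ge\ell(g)-\ell(f)$, with equality exactly when $\Pi_f$ is smooth at $x$.*

The setting of [F1] and of the tangent space formula of [BWe] is the case $\dim\Pi_g=0$.

**Theorem 3.** *For every $x\in\Pi_f$, the group $\operatorname{Cl}(\mathcal O_{\Pi_f,x})$ is free abelian, with the explicit basis of Proposition 11. Moreover:*

1. *$\Pi_f$ is factorial at $x$ if and only if $x$ lies on no singular component of type I or II.*
2. *$\Pi_f$ is Gorenstein at $x$ if and only if $x$ lies on no component of type I with $s\ne t$ and on no component of type II with $s+t>0$.*

**Corollary 4.** *Every $\mathbb Q$-factorial positroid variety is smooth.*

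The proof of Theorem 1 uses the finite classification. Theorem 3 is the positroid analogue of Dou's theorem. The charts in which we compare $\Pi_f$ with a finite Schubert variety need not cover $\Pi_f$, so we prove Theorem 3 directly, without using [D].

**Example.** In $Gr(3,6)$, the variety $\{\Delta_{123}=\Delta_{345}=0\}$ is $\Pi_f$ with
$$(f(-1),\dots,f(7))=(2,4,3,6,5,7,8,10,9).$$
Listed by heights, the admissible configurations are $2436$, $2435$, $4657$ and $3657$ of type I, and $4365$ of type II. The type III configuration $(6,5,7,8,10,9)$ is not admissible.

So the singular locus has five components, each with transverse singularity $ab=cd$. The type II component is $\{x_3=0,\ \operatorname{rank}(x_1,\dots,x_5)\le2\}$. The variety is Gorenstein but not factorial. It is smooth at a general point of the divisor $\{\operatorname{rank}(x_1,\dots,x_5)\le2\}$, although it is singular at all ten fixed points of that divisor.

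## 2. Quoted results

Let $\mathsf B_\pm$ be the upper and lower triangular Borel subgroups. For a finite permutation $u$, let $X_u$ be the closure of the cell $X_u^\circ=\mathsf B_-u\mathsf B_+/\mathsf B_+$, which has codimension $\ell(u)$. Dots, $\rho$, $D$, $\nu$ and configurations are defined for finite permutations as above, without translations.

**(Q1)** [KLS1, §§3, 5] The stratum $\Pi_f^\circ$ is smooth and irreducible of codimension $\ell(f)$. Its closure is $\Pi_f=\bigsqcup_{g\ge f}\Pi_g^\circ$, and is normal and Cohen–Macaulay. The order $\le$ is the affine Bruhat order, in which the bounded permutations form a lower ideal. A cover exchanges the heights of two dots $p,q$ and of all their translates, where $q$ is northeast of $p$ and no dot is inside $R(p,q)$ (see also [BB, §8.3]).

**(Q2)** [KLS2, §§4, 5] Scheme-theoretic intersections of unions of positroid varieties are reduced. The sum of the positroid divisors in $\Pi_f$ is an anticanonical divisor.

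Each condition $\operatorname{rank}(x_i,\dots,x_j)\le r_f(i,j)$ defines a cyclically rotated Schubert variety. So by (Q2), the ideal of $\Pi_f$ is locally generated by the $(r_f(i,j)+1)$-minors of $(x_i,\dots,x_j)$, for $(i,j)$ in the band.

**(Q3)** [KLS1, §§3, 5] Let $u(f)\in\mathfrak S_n$ list the values of $f$ that lie in $[1,n]$, from left to right. Let $w\in\mathfrak S_n$ list the set $\{a\in[1,n]:f(a)>n\}$ and then its complement, both increasingly. The projection to $Gr(k,n)$ maps $\mathsf B_+w\mathsf B_+/\mathsf B_+$ isomorphically onto a Schubert cell $O$. It maps the intersection with $X^\circ_{u(f)}$ onto $\Pi_f^\circ$. Note that $w$ depends only on the set $f^{-1}([1,n])$.

**(Q4)** [LS] For finite permutations $u\le v$, the variety $X_u$ is smooth at $v$ if and only if exactly $\ell(v)-\ell(u)$ transpositions $\tau$ satisfy $u\le v\tau<v$. Undoing an inversion lowers $\rho_v$ by one on its rectangle, so the number of such $\tau$ is $\nu(u,v)$.

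**(Q5)** [BWa, C, KLR, M1, M2] The components of $\operatorname{Sing}X_u$ are the varieties $X_{u^K}$, where $K$ runs over the configurations of $u$. Each point of $X^\circ_{u^K}$ has a neighbourhood in $X_u$ isomorphic to $X^\circ_{u^K}\times Y_K$. This formulation is that of [M2, §1]; see also [WY2, §6].

## 3. Tangent spaces

*Proof of Theorem 2.* Work on the space of $k\times n$ matrices of rank $k$, which is a principal $GL_k$-bundle over $Gr(k,n)$. Extend tangent vectors $\dot x$ periodically. Using $f_x=g$, make the following choices, compatibly with translation:

- for each $b$, a relation $\sum_{c=b}^{g(b)}\kappa^b_cx_c=0$ with $\kappa_b^b=1$;
- for each $a$ with $g(a)>a$, a linear form $\phi_a$ on $\mathbb C^k$ that kills $x_{a+1},\dots,x_{g(a)-1}$ and has $\phi_a(x_a)=1$.

For an inversion $(a,b)$ of $g$, define the covector
$$\xi_{ab}(\dot x)=\phi_a\Big(\sum_c\kappa^b_c\,\dot x_c\Big).$$
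It depends only on the translation class of $(a,b)$, so we have $\ell(g)$ covectors.

Fix $(i,j)$ in the band and put $P=(x_i,\dots,x_j)$.

The relations $\kappa^b$ with $b\ge i$ and $g(b)\le j$ have distinct first indices, and there are $\rho_g(i,j)$ of them. So they form a basis of $\ker P$.

The forms $\phi_a$ with $a<i$ and $g(a)>j$ kill $\operatorname{im}P$. They are independent, because $\phi_a(x_a)=1$ and $\phi_a(x_{a'})=0$ for $a<a'<i$. If we adjoin $x_{i-1},x_{i-2},\dots$ to $P$ in turn, the rank rises exactly at these indices $a$. So there are $k-\operatorname{rank}P$ of them, and the forms are a basis of $(\operatorname{im}P)^\perp$.

If $(i,j)\in D(f,g)$, then $\operatorname{rank}P<r_f(i,j)$. The $(r_f(i,j)+1)$-minors of $P$ then have zero differential at $x$.

If $(i,j)\notin D(f,g)$, then $\operatorname{rank}P=r_f(i,j)$. The differentials of these minors then cut out the space $\{\dot P:\dot P(\ker P)\subseteq\operatorname{im}P\}$. So their span is the span of the $\xi_{ab}$ with $a<i\le b$ and $g(b)\le j<g(a)$. These are the inversions whose rectangle contains $(i,j)$.

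By (1), every inversion rectangle lies in the band. By (Q2), the conormal space of $\Pi_f$ at $x$ is therefore spanned by those $\xi_{ab}$ whose rectangle is not contained in $D(f,g)$.

Apply this first with $f=g$. All $\ell(g)$ covectors together span the conormal space of $\Pi_g$ at $x$, which has dimension $\ell(g)$ by (Q1). Hence they are linearly independent. For general $f$, the conormal space thus has dimension $\ell(g)-\nu(f,g)$, which proves the theorem. ∎

## 4. The singular locus

**Lemma 5.** *There are an open set $U\subseteq\Pi_f$ and an open embedding $U\times\mathbb A^m\hookrightarrow X_{u(f)}$ with the following property. If $g\ge f$ and $g^{-1}([1,n])=f^{-1}([1,n])$, then $\Pi_g^\circ\subseteq U$, and the preimage of $X^\circ_{u(g)}$ is $\Pi_g^\circ\times\mathbb A^m$. In particular, $\operatorname{Cl}(\Pi_f^\circ)=0$.*

*Proof.* Take $w$ and $O$ from (Q3), and let $U=\Pi_f\cap O$. This is open in $\Pi_f$, because $O$ is locally closed and contains $\Pi_f^\circ$.

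By [KL, Lemma A.4], the open set $w\mathsf B_-\mathsf B_+/\mathsf B_+$ is the product of $\mathsf B_+w\mathsf B_+/\mathsf B_+\cong O$ with a unipotent subgroup $\mathbb A^m$ of $\mathsf B_-$, acting by left multiplication. This subgroup preserves every $X_u^\circ$. So by (Q3), the preimage of $X^\circ_{u(g)}$ in $O\times\mathbb A^m$ is $\Pi_g^\circ\times\mathbb A^m$. Taking $g=f$ and passing to closures gives the embedding.

Finally, $\Pi_f^\circ\times\mathbb A^m$ is open in the affine space $X^\circ_{u(f)}$, so its class group vanishes. ∎

*Proof of Theorem 1.*

**Step 1: each admissible $K$ gives a component.** Cyclic rotation of the columns shifts the dots by $(1,1)$. So we may assume that the heights of $K$ lie in $[1,n]$. Then $f_K^{-1}([1,n])=f^{-1}([1,n])$, the set $K$ is a configuration of $u(f)$, and $u(f_K)=u(f)^K$. By Lemma 5 and (Q5), $\Pi_{f_K}$ is a component of $\operatorname{Sing}\Pi_f$, and it has the stated local structure.

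The translates of $\Omega_K$ are the connected components of $D(f,f_K)$, and $K$ is the set of dots in the closure of $\Omega_K$. So $f_K$ determines $K$ up to translation.

**Step 2: there are no other components.** Suppose $\Pi_f$ is singular at $x\in\Pi_g^\circ$. By Theorem 2,
$$\varepsilon:=\nu(f,g)-\ell(g)+\ell(f)>0.$$
We must find a configuration with region in $D(f,g)$. The set $D(f,g)$ may meet every column, in which case no rotation of Lemma 5 applies. Instead we truncate $g$ to a long window and show that the excess $\varepsilon$ accumulates there.

Choose a saturated chain $f=f_0<f_1<\dots<f_m=g$. Each $f_\mu$ arises from $f_{\mu-1}$ by a periodic family of disjoint exchanges. By (1), the two positions in an exchange are less than $n$ apart.

For large $L$, put $J_\mu=[\mu n,(L-\mu)n]$. Let $h_0=f$. Obtain $h_\mu$ from $h_{\mu-1}$ by performing only those exchanges of the $\mu$-th family that have both positions in $J_{\mu-1}$.

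By induction, $h_\mu=f_\mu$ on $J_\mu$, because the partner of a position in $J_\mu$ lies in $J_{\mu-1}$. So every exchange we perform moves the same two dots as in the periodic chain, and it raises $\rho$ by one on the same rectangle. Consequently $h=h_m$ has these properties:

- $h$ is bounded, equals $f$ outside $J_0$, and equals $g$ on $J_m$;
- $\rho_f\le\rho_h\le\rho_g$;
- $\rho_h(i,j)=\rho_g(i,j)$ whenever $i-1,i\in J_m$.

Let $u,v$ be the finite permutations recording the relative order of the values of $f,h$ on $J_0$. The difference $\rho_h-\rho_f$ involves only dots with positions in $J_0$. So $u\le v$, and a rectangle or region spanned by such dots lies in $D(f,h)$ exactly when its counterpart lies in $D(u,v)$.

By (1), all inversions of $f$, $g$ and $h$ have width less than $n$. Counting them, we get, as $L\to\infty$,
$$\ell(u)=L\,\ell(f)+O(1),\qquad \ell(v)=L\,\ell(g)+O(1),\qquad \nu(u,v)=L\,\nu(f,g)+O(1).$$
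Hence $\nu(u,v)-\ell(v)+\ell(u)=L\varepsilon+O(1)$, which is positive for large $L$.

By (Q4), $X_u$ is singular at $v$. By (Q5), $u$ has a configuration $K$ with region in $D(u,v)$. Regard $K$ as a set of dots of $f$. No dot with position outside $J_0$ is inside $\Omega_K$, so $K$ is a configuration of $f$. Moreover,
$$\Omega_K\subseteq D(f,h)\subseteq D(f,g).$$
Thus $\Omega_K$ lies in the band, so $K$ is admissible. By (2), $x\in\Pi_{f_K}$.

The pointwise criterion in the theorem is a restatement of (2). ∎

## 5. Local class groups

Fix $x\in\Pi_g^\circ\subseteq\Pi_f$, and put $D=D(f,g)$ and $\mathcal O=\mathcal O_{\Pi_f,x}$. Dots are dots of $f$ unless stated otherwise.

An *edge* $e=pq$ is a pair of dots, with $q$ northeast of $p$, such that $R_e:=R(p,q)$ lies in $D$ and has no dot inside. Its *width* is $\operatorname{pos}q-\operatorname{pos}p$. The width is less than $n$, since $R_e$ lies in the band.

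Let $\mathcal E$ be the finite set of edges up to translation. By (Q1), it indexes the positroid divisors $\Pi_e\subset\Pi_f$ that contain $x$. Since $\operatorname{Cl}(\Pi_f^\circ)=0$, the map
$$\mathbb Z^{\mathcal E}\to\operatorname{Cl}(\mathcal O),\qquad c\mapsto\sum_e c(e)[\Pi_e],$$
is surjective. Call $c$ *principal* if it lies in the kernel.

Write $c(p_0p_1\cdots p_m)$ for the sum of $c$ along a path of edges. Let $\mathcal K$ be the set of configurations of type I or II with $\Omega_K\subseteq D$. Each $K\in\mathcal K$ carries a cycle of edges whose rectangles lie in $\Omega_K$. The signed sum around this cycle is
$$\gamma_K(c)=\begin{cases}c(A\,\mathbf B\,Z)-c(A\,\mathbf C\,Z)&\text{in type I},\\ c(W\,\mathbf B\,N)-c(SN)+c(S\,\mathbf C\,E)-c(WE)&\text{in type II}.\end{cases}$$
Cycles of Bruhat covers were used in [WY1, BMB] to study global properties of Schubert varieties. We will show that $c$ is principal exactly when all $\gamma_K(c)$ vanish.

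### 5.1 Segments give principal divisors

A *segment* is a maximal vertical run $\sigma=\{(i,j):\alpha\le j<\beta\}$ of cells of $D$. An edge *meets* $\sigma$ if its rectangle does. At most one edge in each translation class meets $\sigma$. Let $\chi_\sigma\in\mathbb Z^{\mathcal E}$ be the indicator function of the classes that do.

**Lemma 6.** *Each $\chi_\sigma$ is principal, and $\gamma_K(\chi_\sigma)=0$ for all $K\in\mathcal K$.*

*Proof.* Let $I=\{j\in[i,i+n-1]:r_f(i,j)>r_f(i,j-1)\}$. The rank conditions in column $i$ define a rotated Schubert variety. By Pieri's formula, the Plücker coordinate $\Delta_I$ cuts out on it the reduced complement of its open cell. By (Q2), the zero scheme of $\Delta_I$ on $\Pi_f$ is reduced. So near $x$, the divisor of $\Delta_I$ is the sum, with coefficients one, of the $\Pi_e$ for which $R_e$ meets column $i$.

Choose a local matrix representative, so that the columns lie in $\mathcal O^k$. Let $F_j$ be the submodule generated by columns $i,\dots,j$. If $(i,j)\notin D$, these columns have the same rank at $x$ as at the generic point. Then $F_j$ is a free direct summand of rank $r_f(i,j)=|I\cap[i,j]|$.

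This applies to $j=\alpha-1$ and $j=\beta$. So the columns indexed by $I$ form a block triangular matrix for the filtration $F_{\alpha-1}\subseteq F_\beta\subseteq\mathcal O^k$. Up to a unit, $\Delta_I$ is the product $\delta'\delta\delta''$ of the determinants of the three diagonal blocks.

Suppose $R_e$ contains $(i,j)\in\sigma$. On $\Pi_e$, columns $i,\dots,j$ have rank less than $r_f(i,j)$. So the columns indexed by $I\cap[\alpha,j]$ become dependent modulo $F_{\alpha-1}$, and $\delta$ vanishes on $\Pi_e$. In the same way, $\delta'$ vanishes on $\Pi_e$ if $R_e$ meets column $i$ below $\sigma$, and $\delta''$ does if $R_e$ meets it above $\sigma$. Since $\Delta_I$ has only simple zeros, $\operatorname{div}\delta=\chi_\sigma$.

For the last claim, each column of $\Omega_K$ is a single vertical run, so it lies in one segment. Hence all edges of the cycle of $K$ that cross a given column meet the same segment. A closed cycle crosses each column equally often in both directions. ∎

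### 5.2 Rungs

Let $\sigma=\{(i,j):\alpha\le j<\beta\}$ be any vertical run of cells. A dot with height in $[\alpha,\beta]$ is a *left dot* if its position is less than $i$, and a *right dot* otherwise.

Let $V(\sigma)$ be the set of cells $(i',j)$, with $\alpha\le j<\beta$, that are northwest of no left dot and southeast of no right dot. No dot is inside $V(\sigma)$.

**Lemma 7.** *If $\sigma$ is a segment, then $V(\sigma)\subseteq D$.*

*Proof.* Put $d=\rho_g-\rho_f\ge0$, so that $d(i,\alpha-1)=d(i,\beta)=0$. Let $(i',j)\in V(\sigma)$.

Suppose $i'\le i$. The number of dots of a permutation in $[i',i-1]\times[\alpha,j]$ is
$$\rho(i',j)-\rho(i,j)-\rho(i',\alpha-1)+\rho(i,\alpha-1).$$
This is zero for $f$ and nonnegative for $g$. Hence $d(i',j)\ge d(i,j)+d(i',\alpha-1)>0$.

If $i'\ge i$, the box $[i,i'-1]\times[j+1,\beta]$ gives in the same way $d(i',j)\ge d(i,j)+d(i',\beta)>0$. ∎

The *left chain* of $\sigma$ consists of the left dots with no left dot to their southeast. The *right chain* consists of the right dots with no right dot to their northwest. Each chain runs from southwest to northeast.

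List the dots of both chains together by increasing height. A *rung* is a left dot immediately followed in this list by a right dot.

**Lemma 8.**

1. *The rectangle of a rung lies in $V(\sigma)$.*
2. *Two consecutive rungs, with the dots listed between them, form a type I configuration with region in $V(\sigma)$.*
3. *If $\sigma$ is a segment, its rungs are edges. Any other edge meeting $\sigma$ is strictly wider than some rung.*

*Proof.* A cell northwest of a left dot is northwest of a dot of the left chain. The analogous statement holds on the right.

(1) Let $pq$ be a rung. Suppose a cell of $R(p,q)$ is northwest of a dot $p'$ of the left chain. Then $p'$ is to the right of $p$, hence higher than $p$, and it is lower than $q$. This contradicts the definition of a rung. The right chain is handled in the same way.

(2) This part of the list reads $A,C_1,\dots,C_t,B_1,\dots,B_s,Z$. Here $A$ and the $B_i$ are in the left chain, and the $C_j$ and $Z$ are in the right chain. This is the type I arrangement. As in (1), a cell of $R(A,Z)$ outside $V(\sigma)$ is northwest of some $B_i$ or southeast of some $C_j$. So the region lies in $V(\sigma)$, and in particular it has no dot inside.

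(3) The first claim follows from (1) and Lemma 7. Let $pq$ be an edge meeting $\sigma$. Choose $p'$ in the left chain weakly southeast of $p$, and $q'$ in the right chain weakly northwest of $q$. Then $p'$ is lower than $q'$, so the part of the list from $p'$ to $q'$ contains a rung $p''q''$. It satisfies $\operatorname{pos}p\le\operatorname{pos}p''$ and $\operatorname{pos}q''\le\operatorname{pos}q$. ∎

**Lemma 9.** *Every edge is a rung of some segment, or is the edge $WE$ of a type II configuration in $\mathcal K$.*

*Proof.* Write the edge as $e=WE$. A dot with position strictly between those of $W$ and $E$ is either *low* (below $W$) or *high* (above $E$). For a low dot $S$ and a high dot $N$, define:

- $H(S)$ is the set of cells $(i,j)\in R(S,E)$ lying above every low dot with position in $[\operatorname{pos}S,\,i-1]$;
- $H(N)$ is the set of cells $(i,j)\in R(W,N)$ lying below every high dot with position in $[i,\,\operatorname{pos}N]$.

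Call a low or high dot *good* if its set $H$ lies in $D$.

**Case 1: some good low dot $S$ is to the left of a good high dot $N$.** Choose such a pair with $\operatorname{pos}N-\operatorname{pos}S$ minimal.

No low dot between them is higher than $S$. Otherwise the leftmost such dot $S'$ would have $H(S')\subseteq H(S)$, and so would be good. Symmetrically, no high dot between them is lower than $N$.

So the dots inside $R(S,E)$ are low and lie to the right of $N$. Let $\mathbf C$ consist of those having no other such dot to their northwest. Likewise, the dots inside $R(W,N)$ are high and lie to the left of $S$. Let $\mathbf B$ consist of those having no other such dot to their southeast.

Then $W\,\mathbf B\,S\,N\,\mathbf C\,E$ is a type II arrangement. Its region is $H(S)\cup H(N)$, which lies in $D$ and has no dot inside. So it belongs to $\mathcal K$.

**Case 2: there is no such pair.** Let $S$ be the leftmost good low dot, or $S=E$ if there is none. Put $i=\operatorname{pos}S$. Let $\sigma=\{(i,j):\alpha\le j<\beta\}$ be the segment in column $i$ that $e$ meets. We show that $e$ is a rung of $\sigma$.

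*No low dot is a left dot of $\sigma$.* Otherwise, let $S'$ be the rightmost one, and take a cell $(i',j)\in H(S')\setminus R_e$. If $i'>i$, the cell lies in $H(S)\subseteq D$. If $i'\le i$, then $\alpha\le j<\operatorname{ht}W$. A left dot southeast of this cell would be low and to the right of $S'$, so there is none. Thus the cell lies in $V(\sigma)\subseteq D$. It follows that $S'$ is good, contradicting the choice of $S$.

*No high dot is a right dot of $\sigma$.* Otherwise, let $N$ be the leftmost one. Then $S\ne E$, and $N$ is to the right of $S$. Take a cell $(i',j)\in H(N)\setminus R_e$, so that $\operatorname{ht}E\le j<\beta$. A right dot northwest of this cell would be high and to the left of $N$, so there is none. A left dot southeast of it cannot be low, by the previous paragraph. It cannot be high either, by the definition of $H(N)$. So the cell lies in $V(\sigma)\subseteq D$. It follows that $N$ is good, contradicting the assumption of Case 2.

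These two statements say that $W$ is in the left chain and $E$ is in the right chain. A dot of either chain with height between theirs would be inside $R_e$. Hence $e$ is a rung. ∎

### 5.3 A basis of the class group

Fix a total order on $\mathcal E$ in which narrower edges come first. Call $e\in\mathcal E$ *critical* if it is the first class meeting some segment.

**Lemma 10.** *If $c\in\mathbb Z^{\mathcal E}$ vanishes on all critical edges, and $\gamma_K(c)=0$ for all $K\in\mathcal K$, then $c=0$.*

*Proof.* Suppose $e$ is the first edge with $c(e)\ne0$. If $e$ were the edge $WE$ of a type II configuration $K\in\mathcal K$, all other edges of its cycle would be narrower. Then $\gamma_K(c)=-c(e)\ne0$. So by Lemma 9, $e$ is a rung of a segment $\sigma$.

Let $e_0$ be the first edge meeting $\sigma$. It is critical, so $c(e_0)=0$ and $e_0$ precedes $e$. By Lemma 8(3), $e_0$ is a rung.

Of the rungs $e$ and $e_0$, let $pq$ be the lower and $p'q'$ the upper. By Lemmas 7 and 8(2), each pair of consecutive rungs from $pq$ to $p'q'$ gives a member of $\mathcal K$. Add the corresponding relations. The intermediate rungs cancel, leaving
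$$c(p\cdots p')+c(p'q')-c(pq)-c(q\cdots q')=0,$$
where the two paths follow the left and right chains.

Every edge of the first path is narrower than $pq$, and every edge of the second is narrower than $p'q'$. So all these edges precede $e$. The relation therefore gives $c(e)=0$, a contradiction. ∎

**Proposition 11.** *For $c\in\mathbb Z^{\mathcal E}$, the following are equivalent:*

- *(a) $c$ is principal;*
- *(b) $\gamma_K(c)=0$ for all $K\in\mathcal K$;*
- *(c) $c$ is an integer combination of the $\chi_\sigma$.*

*The classes $[\Pi_e]$ of the non-critical edges form a $\mathbb Z$-basis of $\operatorname{Cl}(\mathcal O)$.*

*Proof.* For each critical $e$, some $\chi_\sigma$ equals $1$ on $e$ and $0$ on all earlier edges. Treating the critical edges in order, we can subtract from any $c$ an integer combination of the $\chi_\sigma$ so that the result vanishes on all critical edges.

By Lemma 6 this subtraction preserves (b). Lemma 10 then gives (b)⇒(c), and Lemma 6 gives (c)⇒(a).

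Now assume (a), and let $K\in\mathcal K$. By (2), $x\in\Pi_{f_K}$. The Cartier locus of a divisor is open, so $\sum c(e)\Pi_e$ is Cartier at some $y\in\Pi^\circ_{f_K}$.

By Theorem 1 and (2), the only configurations with region in $D(f,f_K)$ are the translates of $K$. Let $\mathcal E'\subseteq\mathcal E$ be the set of edges for the point $y$. The implication (b)⇒(a) at $y$ gives a surjection
$$\mathbb Z\cong\mathbb Z^{\mathcal E'}/\ker\gamma_K\longrightarrow\operatorname{Cl}(\mathcal O_{\Pi_f,y}).$$
The local class group of $Y_K$ at its vertex is $\mathbb Z$ [BV, §8], and factors of affine space do not change local class groups. By Theorem 1 the target is therefore $\mathbb Z$, so the surjection is an isomorphism. Hence $\gamma_K(c)=0$, which proves (b).

The subtraction in the first paragraph shows that the non-critical classes generate $\operatorname{Cl}(\mathcal O)$. By (a)⇒(b) and Lemma 10, they are independent. ∎

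*Proof of Theorem 3.* Freeness is part of Proposition 11. By (2), the set $\mathcal K$, up to translation, indexes the singular components of types I and II through $x$.

Each $\gamma_K$ is nonzero, because the edges of its cycle lie in distinct translation classes. So $\operatorname{Cl}(\mathcal O)=0$ exactly when $\mathcal K$ is empty. This proves part 1.

Since $\Pi_f$ is normal and Cohen–Macaulay, it is Gorenstein at $x$ exactly when its canonical divisor is Cartier at $x$. By (Q2), this means that the constant function $\mathbf 1$ is principal. We have $\gamma_K(\mathbf 1)=s-t$ in type I and $\gamma_K(\mathbf 1)=s+t$ in type II. This proves part 2. ∎

*Proof of Corollary 4.* Let $\Pi_f$ be $\mathbb Q$-factorial. Its local class groups are free, so it is factorial. We use induction on $n$. For $(i,j)$ in the band, put
$$\theta(i,j)=r_f(i,j)+r_f(j+1,i+n-1)-k\ge0.$$

Suppose some $\theta(i,j)$ is zero. Then every point of $\Pi_f$ is a direct sum of subspaces supported on two complementary cyclic intervals. The cyclic rank function of such a sum determines, and is determined by, those of the summands. So $\Pi_f$ is a product of two smaller positroid varieties, possibly points. The factors are factorial by faithfully flat descent, hence smooth by induction.

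Now suppose $\theta>0$ throughout the band. Taking $j=i$ shows that $a<f(a)<a+n$ for all $a$. If $f$ is increasing, then $\Pi_f=Gr(k,n)$. Otherwise choose $i$ with $f(i-1)>f(i)$. Let $\sigma$ be all of column $i$ of the band, so that $\alpha=i$ and $\beta=i+n-1$.

For $i\le j\le i+n-2$, each of the boxes
$$[j-n+1,\,i-1]\times[i,\,j]\qquad\text{and}\qquad[i,\,j]\times[j+1,\,i+n-1]$$
contains $\theta(i,j)>0$ dots. Hence $V(\sigma)$ lies in the band.

The dots of heights $i<f(i)<f(i-1)<i+n-1$ belong to the left, right, left and right chains respectively. So $\sigma$ has at least two rungs. By Lemma 8(2), $f$ has an admissible configuration of type I. This contradicts Theorem 3(1). ∎
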